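\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}[1]{\boldsymbol{e}_p(#1)}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}

\title{Repairing Reed-Solomon Codes over Prime Fields\\ beyond the Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Con, Shutty, Tamo and Wootters gave explicit schemes that recover a full-length
Reed-Solomon codeword over $\Fp$ from a constant number of bits per node. Their
schemes rest on the Weil bound and stop at dimension $O(\sqrt p)$, while the
information-theoretic limit is $\Theta(p/\log p)$. We give explicit schemes that
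reach this limit for all but a $2^{-\Omega(p/\log p)}$ fraction of the codewords.
Two bits per node suffice for dimension $p/(2\log p)$. With $B\ge 8$ bits we reach
$(B-6)p/\log p$, where $Bp/\log p$ is the most one could hope for. The schemes work
on every sufficiently large evaluation set, and they are explicit attacks on Shamir's
secret sharing that recover every secret with overwhelming probability.

We also locate the threshold for repair via arithmetic progressions. Above dimension
$(B+7+o(1))n/\log n$, such $B$-bit messages reveal almost nothing about the missing
symbol. For nearly full-length codes this is tight up to an additive constant in $B$.
Both directions follow from one bound on the number of codewords in a product set.
\end{abstract}

\section{Introduction}

Reed-Solomon (RS) codes protect data against erasures in distributed storage, and
they also underlie Shamir's secret sharing scheme. In both settings one asks what can
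be computed from a few bits of each symbol. In storage this is the repair problem
of~\cite{DGWWR}: rebuild a lost symbol while downloading little from the surviving
nodes. In secret sharing the lost symbol is the secret, and the downloaded bits are
leakage. Throughout, $p$ is an odd prime and $\log$ is taken in base $2$.

\begin{defi}
Given distinct $\alpha_1,\dots,\alpha_n\in\Fp$, the $[n,k]_p$ \emph{RS code}
consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\Fp[X]$ and
$\deg f<k$. It is \emph{full-length} if $n=p$.
\end{defi}

In a \emph{$B$-bit scheme}, node $i$ sends $\tau_i(f(\alpha_i))\in\{0,1\}^B$. The
scheme is a \emph{repair scheme} for a further point $\alpha_0$ if the messages
determine $f(\alpha_0)$. It is a \emph{decoding scheme} if they determine $f$, in
which case it repairs any number of failed nodes. It has \emph{failure rate} $\eps$
if some function of the messages gives the right answer for all but an $\eps$
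fraction of the polynomials $f$. Here $n$ counts only the nodes that send a message.
There are $2^{Bn}$ message tuples, so decoding with failure rate at most $1/2$
requires
\begin{equation}\label{eq:limit}
k\log p\le Bn+1 .
\end{equation}

\subsection{Repairing Reed-Solomon Codes over Prime Fields}

Over extension fields, linear repair schemes are very effective~\cite{GW,TYB}. Over
a prime field a linear message is either trivial or a whole symbol, so nonlinear
schemes are needed. Con and Tamo~\cite{CT} built the first ones by partitioning $\Fp$
into arithmetic progressions. Con, Shutty, Tamo and Wootters~\cite{CSTW} then used
exponential sums to bring the number of bits per node down to a constant. Their
explicit decoding scheme for the full-length code needs $k=O(\sqrt p)$, the range in
which the Weil bound is nontrivial. Kopparty's recent algorithm~\cite{Kop26} for
recovering a polynomial from its quadratic characters works in the same range.

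Random functions $\tau_i$ do much better and match \eqref{eq:limit} up to a constant
factor~\cite{NS,CSTW}. The authors of~\cite{CSTW} asked for an explicit constant-bit
scheme of dimension $\Omega(p/\log p)$. They also asked for the largest dimension at
which constant-bit repair is possible at all. We answer the first question with a
negligible failure rate, and the second for schemes built from arithmetic
progressions. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|p{5.6cm}||}
\hline
& Dimension & Bits per node & Remarks\\ \hline
\cite{NS,CSTW} & $\Theta(n/\log p)$ & $1$ & Random functions.\\ \hline
\cite{CSTW} & $O(\sqrt p)$ & $3$ & Explicit; full length; every codeword.\\ \hline
\cite{Kop26} & $O(\sqrt p)$ & $1$ & Explicit; full length; efficient decoder; up to square factors.\\ \hline
Theorem~\ref{thm:two} & $n/(2\log p)$ & $2$ & Explicit; $k\ge p^{4/5}$; failure rate $2^{-k}$.\\ \hline
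Theorem~\ref{thm:cap} & $(B-6)n/\log p$ & $B\ge8$ & Explicit; $n\ge p^{1-1/(100B)}$; failure rate $2^{-n/2}$.\\ \hline
Theorem~\ref{thm:conv} & $\ge(B+7+o(1))\frac{n}{\log n}$ & $B$ & Repair via arithmetic progressions is impossible.\\ \hline
\end{tabular}
\caption{Schemes with a constant number of bits per node. The last three rows hold
for arbitrary evaluation points.}\label{tab}
\end{table}

\subsection{Our Results}

Our first scheme is very simple. Half of the nodes send the two leading bits of their
symbol $y$, and the other half send the two leading bits of $y^2 \bmod p$.

\begin{thm*}[informal, see Theorem~\ref{thm:two}]
If $p^{4/5}\le k\le n/(2\log p)$, this two-bit scheme decodes every $[n,k]_p$ RS code
with failure rate at most $2^{-k}$.
\end{thm*}

The dimension is within a factor of $4$ of \eqref{eq:limit}. With more bits the ratio
tends to $1$.

\begin{thm*}[informal, see Theorem~\ref{thm:cap}]
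Let $B\ge8$ and $n=p^{1-o(1)}$. An explicit $B$-bit scheme decodes every $[n,k]_p$ RS
code with $k=\lfloor (B-6)n/\log p\rfloor$, with failure rate at most $2^{-n/2}$.
\end{thm*}

The total download is then about $B/(B-6)$ times that of trivial repair, which reads
$k$ whole symbols. For the full-length scheme of~\cite{CSTW} this ratio is at least
of order $\sqrt p/\log p$. Our third result shows that slightly above this dimension
the framework of~\cite{CT,CSTW} cannot even repair a single node.

\begin{thm*}[informal, see Theorem~\ref{thm:conv}]
Let $\log p=n^{o(1)}$, and suppose that each $\tau_i$ partitions $\Fp$ into at most
$2^B$ arithmetic progressions. If $k\ge(1+\eps)(B+7)n/\log n$, then the messages are
statistically almost independent of the missing symbol.
\end{thm*}

Here is the idea of the schemes. If $f$ and $g$ have the same leading bits, then
$D=f-g$ takes small values, so its exponential sum is large. In~\cite{CSTW} the Weil
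bound shows that no such $D$ exists. For $k\gg\sqrt p$ we cannot rule these
polynomials out, so we count them, and show that there are far fewer than $p^{k/2}$.
Once $D$ is fixed, $f^2-g^2=D\cdot(f+g)$ is linear in $f+g$, and the same count
applies to $f+g$. Thus there are far fewer than $p^k$ colliding pairs, and almost
every $f$ belongs to none.

The count comes from the dual code. We prove that an RS code with $r$ parity checks
has density at most about $(d+1)^{-r}$ in every large product set, at the price of a
factor $p^{O(d)}$ (Theorem~\ref{thm:vol}). For $d=p^{1-o(1)}$ this is close to the
density $p^{-r}$ of the code in the whole space. The same inequality gives the
impossibility result.

\subsection{Related Work}

\paragraph{Leakage-resilient secret sharing.}
In Shamir's scheme the secret is $f(0)$ and the shares are the values $f(\alpha_i)$.
Benhamouda, Degwekar, Ishai and Rabin~\cite{BDIR} conjectured that over prime fields
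it resists one-bit local leakage at every constant rate. Nguyen~\cite{Ngu} and Sun
and Wootters~\cite{SW} recently proved this for rates down to slightly below $1/2$,
and~\cite{ZWK} reached $0.489$. Every constant rate is known for quadratic-residue
and random leakage~\cite{Ngu}, and for random evaluation points (work of Hwang, Maji,
Shkredov and Ye, described in~\cite{SW}). Physical-bit leakage with random evaluation
points is treated in~\cite{MNPSW}.

On the attack side, Nielsen and Simkin~\cite{NS} use random one-bit functions when
$k=O(n/\log p)$, and Boudgoust and Simkin~\cite{BS} give an explicit attack that
leaks $\log k+O(1)$ bits per share. Theorem~\ref{thm:conv} closes the gap down to
order $n/\log n$ for one natural class of leakage. Reducing leakage resilience to
list recovery of the dual code is the approach of~\cite{MPSW,Ngu,SW}, and a passage
from weights to lists like the one in Theorem~\ref{thm:vol} appears in~\cite{Ngu}.

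\paragraph{List recovery via hidden derivatives.}
The interpolation in Section~\ref{sec:vol} is the hidden-derivative method of
Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}, which extends that of
Guruswami and Sudan~\cite{GS}. It has been refined in~\cite{Jer,DKT,HKS}, and applied
to growing input lists in~\cite{Ngu}. Unequal multiplicities go back to Koetter and
Vardy~\cite{KV}, and counting solutions of the resulting differential equation to
Kopparty~\cite{Kop15}. The method is theirs. We need a form that loses no constant
factor per coordinate, allows rate $1-o(1)$ and derivative order $p^{1-o(1)}$, and
permits an interpolant of degree larger than $p$. We prove that form in full.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:vol} proves the bound for
product sets, Section~\ref{sec:dec} gives the decoding schemes, and
Section~\ref{sec:conv} proves the impossibility result. Section~\ref{sec:open} lists
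what remains open. Two lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

For $y\in\Fp$, let $|y|$ be the least absolute value of an integer representing $y$,
and let $\ep{y}=e^{2\pi\sqrt{-1}\,y/p}$. Representing $y$ in $\{0,\dots,p-1\}$, its
$B$ \emph{leading bits} are $\Top_B(y)=\lfloor 2^By/p\rfloor$. If
$\Top_B(y)=\Top_B(y')$ then $|y-y'|<p/2^B$. The Hasse derivatives $f^{[j]}$ are
defined by $f(X+T)=\sum_jf^{[j]}(X)T^j$.

\subsection{Exponential sums and dual codes}

An $[n,k]_p$ \emph{generalized RS (GRS) code} is an RS code whose $i$th coordinate is
multiplied by a fixed $\gamma_i\ne0$. Its minimum distance is $n-k+1$, and its dual
is an $[n,n-k]_p$ GRS code. For $w:\Fp\to\mathbb C$ put
$\hat w(u)=\frac1p\sum_yw(y)\ep{-uy}$. For a linear code $\cC\subseteq\Fp^n$ and
$z\in\Fp^n$, Fourier inversion gives
\begin{equation}\label{eq:poisson}
\E_{c\in\cC}\prod_{i=1}^n w_i(z_i+c_i)
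=\sum_{u\in\cC^\perp}\ep{\langle u,z\rangle}\prod_{i=1}^n\hat w_i(u_i).
\end{equation}

\subsection{Two standard estimates}

\begin{lem}\label{lem:simplex}
Let $a_1,\dots,a_N,m>0$ and $A=\sum_j a_j$. The number of
$e\in\mathbb Z_{\ge0}^N$ with $\sum_ja_je_j<m$ is at least $m^N/(N!\prod_j a_j)$ and
at most $(m+A)^N/(N!\prod_j a_j)$.
\end{lem}
\begin{proof}
The cubes $e+[0,1)^N$ cover the simplex $\{x\ge0:\sum a_jx_j<m\}$ and lie inside the
simplex with $m+A$ in place of $m$. Compare volumes.
\end{proof}

\begin{lem}\label{lem:tail}
Let $t\ge2$ be even. The average of $m$ random variables in $[0,1]$ that are $t$-wise
independent differs from its mean by $\eta$ or more with probability at most
$(t/(\eta^2m))^{t/2}$.
\end{lem}
\begin{proof}
The $t$th central moment of the sum is the same as under full independence, where
Hoeffding's lemma bounds it by $(tm)^{t/2}$. Apply Markov's inequality.
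\end{proof}

\section{Counting codewords in product sets}\label{sec:vol}

Throughout the paper we write $L_d=p^{12d+19}$. The goal of this section is the
following inequality.

\begin{thm}\label{thm:vol}
Let $\cC$ be an $[n,n-r]_p$ GRS code with $1\le r<n$. For every integer $d\ge0$ and
all $w_1,\dots,w_n:\Fp\to[0,1]$,
\[
\sum_{c\in\cC}\ \prod_{i=1}^nw_i(c_i)\le
L_d\left(1+\frac{\prod_{i=1}^n\sum_{y}w_i(y)}{(d+1)^r}\right).
\]
\end{thm}

For $P\in\Fp[X,Y_0,\dots,Y_d]$, write $P[f]=P(X,f,f^{[1]},\dots,f^{[d]})$. The next
lemma is a variant of \cite[Theorem 4.3]{Kop15} in which the degrees of $P$ may
exceed $p$. It is proved in Appendix~\ref{app:ode}.

\begin{lem}\label{lem:ode}
Let $1\le K\le p$ and let $q$ be a power of $p$. Suppose that $P\ne0$ has weighted
degree less than $q$, where $X$ has weight $1$ and each $Y_j$ has weight $K$. Then at
most $q^{2d+3}$ polynomials $f\in\Fp[X]$ of degree less than $K$ satisfy $P[f]=0$.
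\end{lem}

\begin{prop}\label{prop:box}
Let $\cC$ and $d$ be as in Theorem~\ref{thm:vol}. If $S_1,\dots,S_n\subseteq\Fp$
satisfy $\prod_i|S_i|\le(d+1)^r$, then $|\cC\cap\prod_iS_i|\le p^{12d+18}$.
\end{prop}
\begin{proof}
We may assume that the $S_i$ are nonempty and, after rescaling them, that $\cC$ is an
RS code. We may also assume $d+2\le p$, since otherwise $|\cC|\le p^d$. Put
\[
K=n-r,\quad R=K/n,\quad \ell=(d+1)^{1-R},\quad N=d+2,\quad
W=1+\sum_{j=1}^{d+1}j,\quad M=nN^2W,
\]
and define real multiplicities $m_i=(M+W)(\ell/|S_i|)^{1/N}-W$. Since
$\prod_i|S_i|\le\ell^n$, the AM--GM inequality gives $\sum_im_i\ge nM$.

\emph{The unknowns.} We look for $Q(X,Y_0,\dots,Y_d)$ of weighted degree less than
$nM$, where $X$ has weight $1$ and $Y_j$ has weight $K+jn$. By
Lemma~\ref{lem:simplex}, the number of available monomials is at least
\begin{equation}\label{eq:unk}
\frac{nM^N}{N!\,\prod_{j=0}^d(j+R)} .
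\end{equation}

\emph{The constraints.} Let $Z(X)=\prod_i(X-\alpha_i)$, and write
$Z(\alpha_i+T)=T\,Z_i(T)$. For $y\in S_i$ define
\[
Q_{i,y}(T,U_1,\dots,U_{d+1})=Q\Big(\alpha_i+T,\
y-\sum_{j=1}^d(-1)^jU_j-U_{d+1},\ Z_i(T)U_1,\ \dots,\ Z_i(T)^dU_d\Big).
\]
Give $T$ weight $1$ and $U_j$ weight $j$. We require that $Q_{i,y}$ contain no
monomial of weight less than $m_i$. By Lemma~\ref{lem:simplex}, this imposes at most
$(m_i+W)^N/(N!\,(d+1)!)$ homogeneous linear conditions on $Q$ (and none if
$m_i\le0$). Summing over $i$ and $y\in S_i$, the number of conditions is at most
\begin{equation}\label{eq:con}
\frac{n\,\ell\,(M+W)^N}{N!\,(d+1)!}.
\end{equation}

\emph{A nonzero solution exists.} For $j\ge0$, Bernoulli's inequality gives
\[
\frac{j+1}{j+R}\ge1+\frac{1-R}{j+1}\ge\Big(\frac{j+2}{j+1}\Big)^{1-R},
\qquad\text{so}\qquad\prod_{j=0}^d\frac{j+1}{j+R}\ge N^{1-R}.
\]
Also $(1+W/M)^N\le e^{1/(nN)}$. Hence the ratio of \eqref{eq:unk} to \eqref{eq:con}
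is at least $(N/(N-1))^{1-R}e^{-1/(nN)}$. This exceeds $1$, because
$N/(N-1)>e^{1/N}$ and $1-R\ge1/n$. So some $Q\ne0$ meets all the conditions.

\emph{Every codeword in the product set solves one equation.} Let
$P=Q(X,Y_0,ZY_1,\dots,Z^dY_d)$. Then $P\neq0$, and with the weights of
Lemma~\ref{lem:ode} its degree is less than $nM$. Suppose that $\deg f<K$ and
$f(\alpha_i)\in S_i$ for all $i$. Fix $i$, put $T=X-\alpha_i$ and $y=f(\alpha_i)$,
and let
\[
u_j=T^jf^{[j]}(X)\quad(1\le j\le d),\qquad u_{d+1}=\sum_{j>d}(-T)^jf^{[j]}(X).
\]
Each $u_j$ is divisible by $T^j$. Taylor's formula
$y=f(X-T)=\sum_{j\ge0}(-T)^jf^{[j]}(X)$ shows that
$P[f]=Q_{i,y}(T,u_1,\dots,u_{d+1})$. Therefore $P[f]$ vanishes at $\alpha_i$ to order
at least $m_i$. As $\deg P[f]<nM\le\sum_im_i$, we get $P[f]=0$.

Finally $W\le N^2/2$, so $nM\le n^2N^4/2<p^6$. Apply Lemma~\ref{lem:ode} with
$q=p^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
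Let $V_0=(d+1)^r$. A product set of size $V>V_0$ has a side with at least two
elements. Splitting that side as evenly as possible gives two product sets, each of
size at least $V/3$. Repeat until every piece has size at most $V_0$. Every piece
then has size more than $V_0/3$, so there are at most $3V/V_0$ pieces. By
Proposition~\ref{prop:box} and $p\ge3$, all sets $S_1,\dots,S_n$ therefore satisfy
\[
\Big|\cC\cap\prod_iS_i\Big|\le L_d\Big(1+\frac{\prod_i|S_i|}{V_0}\Big).
\]
Now put each $y$ in $S_i$ independently with probability $w_i(y)$, and take
expectations.
\end{proof}

\section{Decoding schemes using large-value bounds}\label{sec:dec}

Let $\cC$ be an $[m,k]_p$ GRS code with $1\le k<m$, and let $w:\Fp\to\mathbb R_{\ge0}$
satisfy $|\hat w|\le1$. Applying \eqref{eq:poisson}, and then Theorem~\ref{thm:vol}
to $\cC^\perp$, gives
\begin{equation}\label{eq:moment}
\sum_{c\in\cC}\ \prod_{i=1}^mw(c_i)\le
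L_d\,p^k\left(1+\frac{(\sum_u|\hat w(u)|)^m}{(d+1)^k}\right).
\end{equation}
Our substitute for the Weil bound says that few codewords have a large exponential
sum.

\begin{lem}\label{lem:large}
Let $\cC$ be as above, let $\theta\in[0,1]$, and suppose $(d+1)^k\le2^m$. At most
$2L_d\,p^k(d+1)^{-\theta k}$ codewords $c$ satisfy
\[
\cos(2\pi c_i/p)\ge0\ \text{ for all } i,\qquad
\sum_{i=1}^m\cos(2\pi c_i/p)\ge\theta m .
\]
\end{lem}
\begin{proof}
Let $\lambda=(d+1)^{k/m}-1\in[0,1]$ and $w(y)=1+\lambda\cos(2\pi y/p)$. Then $w\ge0$,
$|\hat w|\le1$ and $\sum_u|\hat w(u)|=1+\lambda$. So the right side of
\eqref{eq:moment} equals $2L_dp^k$. Since $1+\lambda x\ge(1+\lambda)^x$ for
$x\in[0,1]$, each codeword in question contributes at least
$(1+\lambda)^{\theta m}=(d+1)^{\theta k}$ to the left side.
\end{proof}

We now give the first scheme. For $B\ge2$ let
$\theta_B=\frac{2^B}{2\pi}\sin\frac{2\pi}{2^B}$.

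\begin{thm}\label{thm:two}
Fix an integer $B\ge2$ and $\delta>1/(2\theta_B)$, and let $p$ be large enough.
Consider any $[n,k]_p$ RS code with $p^\delta\le k\le n/(2\log p)$. Split its nodes
into sets $I_1,I_2$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, and let
\[
\tau_i(y)=\Top_B(y)\quad(i\in I_1),\qquad\tau_i(y)=\Top_B(y^2)\quad(i\in I_2).
\]
This is a decoding scheme with failure rate at most $2^{-k}$.
\end{thm}

For $B=2$ the condition on $\delta$ is $\delta>\pi/4$, so $\delta=4/5$ is allowed. As
$B$ grows the condition tends to $\delta>1/2$, which is where the Weil bound stops.

\begin{proof}
Let $s=2^B$. Choose $\eta>0$ so that $\theta=\theta_B-2\eta$ satisfies
$2\theta\delta>1$. For $y\in\{0,\dots,p-1\}$ put
\[
a(y)=\frac{2\pi y}{p}-\frac{2\pi(\Top_B(y)+1/2)}{s}\in\Big[-\frac\pi s,\frac\pi s\Big),
\qquad\psi(y)=\cos 2a(y).
\]
Since $s\ge4$, we have $\psi(y)\in[0,1]$. Suppose $\Top_B(y)=\Top_B(y')$, and write
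$a=a(y)$ and $a'=a(y')$. Then $\cos(a-a')\ge0$, and so
\begin{equation}\label{eq:cos}
\cos\frac{2\pi(y-y')}p=\cos(a-a')\ge\cos(a-a')\cos(a+a')=\frac{\psi(y)+\psi(y')}2 .
\end{equation}

\emph{Typical polynomials.} Call $f$ \emph{typical} if the average of
$\psi(f(\alpha_i))$ over $I_1$ and the average of $\psi(f(\alpha_i)^2)$ over $I_2$
are both at least $\theta_B-\eta$. The decoder outputs any typical polynomial of
degree less than $k$ that is consistent with the messages.

The value $\psi(y)$ is a fixed continuous function of $y/p\in\mathbb R/\mathbb Z$,
with integral $\theta_B$. For uniform $y\in\Fp$, both $y/p$ and $y^2/p$
equidistribute modulo $1$ as $p\to\infty$. For $y^2/p$ this follows from Weyl's
criterion, since quadratic Gauss sums have modulus $\sqrt p$. So for large $p$ the
means of $\psi(y)$ and $\psi(y^2)$ are at least $\theta_B-\eta/2$.

The values of a uniformly random $f$ are uniform and $k$-wise independent, and
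$|I_1|,|I_2|\ge k\log p-1$. Apply Lemma~\ref{lem:tail} with deviation $\eta/2$ and
even $t\in\{k-1,k\}$. For large $p$, it shows that at most a $2\cdot8^{-(k-1)}$
fraction of the polynomials are not typical.

\emph{Colliding pairs.} Let $f\ne g$ be typical polynomials with the same messages,
and put $D=f-g$ and $E=f+g$. The pair $(D,E)$ determines $(f,g)$. Let
$d=\lfloor k/\log p\rfloor$ and $H=2L_d\,p^k(d+1)^{-\theta k}$. For large $p$ we have
$d+1\le p/4$, and hence
\[
k\log(d+1)\le n/2-2k\le\lfloor n/2\rfloor-k .
\]
So Lemma~\ref{lem:large} applies on every set of at least $\lfloor n/2\rfloor-k$
nodes.

By \eqref{eq:cos}, the numbers $\cos(2\pi D(\alpha_i)/p)$ for $i\in I_1$ are
nonnegative and have average at least $\theta_B-\eta$. Thus there are at most $H$
choices for $D$.

Fix $D\ne0$. Applying \eqref{eq:cos} to $f(\alpha_i)^2$ and $g(\alpha_i)^2$, the
numbers $\cos(2\pi D(\alpha_i)E(\alpha_i)/p)$ for $i\in I_2$ are nonnegative and have
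average at least $\theta_B-\eta$. Discard the fewer than $k$ nodes at which
$D(\alpha_i)=0$. Since $k\le\eta|I_2|$ for large $p$, the average over the remaining
nodes is at least $\theta$. On those nodes $(D(\alpha_i)E(\alpha_i))_i$ is a codeword
of the GRS code with multipliers $D(\alpha_i)$. Thus there are at most $H$ choices
for $E$.

We have $L_d=2^{O(k)}$ and $d+1\ge p^\delta/\log p$. So the fraction of polynomials
$f$ that occur in such a pair is at most
\[
H^2/p^k\le p^{(1-2\theta\delta+o(1))k}=p^{-\Omega(k)} .
\]
The decoder is correct on every typical $f$ that occurs in no such pair. The failure
rate is therefore at most $2\cdot8^{-(k-1)}+p^{-\Omega(k)}\le2^{-k}$.
\end{proof}

To approach \eqref{eq:limit} we replace the cosine by a Fej\'er kernel. Let
$\beta=\cos^2(\pi/8)$.

\begin{lem}\label{lem:fejer}
Let $\cC$ be an $[m,k]_p$ GRS code with $1\le k<m$. Let $s>0$, and let $J$ be a
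positive integer with $J\le1+s/8$ and $2J\le p$. The number of codewords with
$|c_i|\le p/s$ for all $i$ is at most
\[
L_d\,\beta^{-m}p^k\big(J^{-m}+(d+1)^{-k}\big).
\]
\end{lem}
\begin{proof}
Let $w(y)=\frac1J\big|\sum_{j=0}^{J-1}\ep{jy}\big|^2$. Then
$\hat w(u)=\max(0,1-|u|/J)$, and these coefficients sum to $J$. If $|y|\le p/s$, the
$J$ terms of the sum all lie within angle $\pi(J-1)/s\le\pi/8$ of a common direction.
So $w(y)\ge J\beta$. Apply \eqref{eq:moment} and divide by $(J\beta)^m$.
\end{proof}

\begin{thm}\label{thm:cap}
Fix an integer $B\ge8$ and let $p$ be large enough. Consider any $[n,k]_p$ RS code
with $n\ge p^{1-1/(100B)}$ and $n\le k\log p\le(B-6)n$. If every node sends
\[
\tau(y)=\big(\Top_{B-3}(y),\ \Top_3(y^2)\big),
\]
then all but a $2^{-n/2}$ fraction of the polynomials are uniquely determined by
their messages.
\end{thm}
\begin{proof}
Let $d=\lfloor n/\log^2p\rfloor$ and $\Gamma=(p/(d+1))^k\ge1$. Then $k=o(n)$,
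$\log L_d=o(n)$, and
\[
\log\Gamma\le k\Big(\frac{\log p}{100B}+2\log\log p\Big)\le\frac n{100}+o(n).
\]
Suppose that $f\ne g$ have the same messages, and put $D=f-g$ and $E=f+g$.

We have $|D(\alpha_i)|\le p/2^{B-3}$ for all $i$. Apply Lemma~\ref{lem:fejer} with
$s=2^{B-3}$ and $J=2^{B-6}$. Since $p^k\le J^n$, there are at most
$2L_d\beta^{-n}\Gamma$ choices for $D$.

Fix $D\neq0$. We have $|D(\alpha_i)E(\alpha_i)|\le p/8$ for all $i$. Apply
Lemma~\ref{lem:fejer} with $s=8$ and $J=2$ on the more than $n-k$ nodes where
$D(\alpha_i)\ne0$. Since $(d+1)^{-k}=\Gamma p^{-k}\le\Gamma2^{-n}$, there are at most
$2L_d\beta^{-n}p^k2^{k-n}\Gamma$ choices for $E$.

So the fraction of polynomials involved in a collision is at most
$4L_d^2\,\Gamma^2\,2^k(2\beta^2)^{-n}$. As $\log(2\beta^2)>0.54$, this is at most
$2^{-0.52n+o(n)}\le2^{-n/2}$.
\end{proof}

\begin{remark}
Conditioning on the value $f(0)$ multiplies a failure rate by at most $p$. So for
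\emph{every} secret, the leakage of Theorem~\ref{thm:two} reveals the secret and all
the shares with probability at least $1-p2^{-k}$ over the dealer's randomness. For
Theorem~\ref{thm:cap} the probability is at least $1-p2^{-n/2}$. For
polynomial-size fields, this is the same order of threshold as in the non-explicit
attack of~\cite{NS}.
\end{remark}

\section{The limit of repair via arithmetic progressions}\label{sec:conv}

Call a function on $\Fp$ an \emph{$s$-progression function} if it partitions $\Fp$
into at most $s$ arithmetic progressions. The lengths and the nonzero steps are
arbitrary. Examples are the functions used in~\cite{CT,CSTW}, and the leading or
trailing bits of $\gamma y$ for any $\gamma\ne0$. After a shift of the variable, we
may assume that the missing symbol is $f(0)$.

\begin{thm}\label{thm:conv}
Fix an integer $B\ge1$ and $\eps\in(0,1]$. There is $c>0$ such that the following
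holds for all large $n$. Suppose that
\[
n<p\le2^{n^{\eps/3}},\qquad(1+\eps)(B+7)\frac n{\log n}\le k\le n .
\]
Let $\alpha_1,\dots,\alpha_n\in\Fp$ be distinct and nonzero, and let
$\tau_1,\dots,\tau_n$ be $2^B$-progression functions. Fix $\sigma\in\Fp$, and let $f$
be uniform subject to $\deg f<k$ and $f(0)=\sigma$. Then $(\tau_i(f(\alpha_i)))_i$ is
within total variation distance $\exp(-cn/\log^5n)$ of $(\tau_i(y_i))_i$, where the
$y_i\in\Fp$ are independent and uniform.
\end{thm}

In particular, no function of these messages recovers a uniform $f(0)$ with
probability more than $1/p+\exp(-cn/\log^5n)$.

The Fourier coefficients of a progression decay too slowly to be summed over the dual
code. We therefore refine each message, in the manner of a Whitney decomposition,
into pieces whose coefficients decay faster. The next lemma is proved in
Appendix~\ref{app:tent}.

\begin{lem}\label{lem:tent}
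Let $\tau$ be an $s$-progression function. There are a countable set of labels $b$, a
probability distribution $(\lambda_b)$, reals $\omega_b\ge2$, and functions
$g_b:\Fp\to\mathbb R_{\ge0}$ of mean $1$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_b\lambda_bg_b\equiv1$, and $\tau$ is constant on the support of each $g_b$.
\item[(b)] $\sum_b\lambda_b\,\omega_b^{1/2}\le\frac52\sqrt s$.
\item[(c)] $\sum_u|\hat g_b(u)|^{2/3}\le5\omega_b$.
\item[(d)] If $\omega_b\le p/4$ and $u\ne0$, then $|\hat g_b(u)|\le1-1/(16\omega_b^2)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $s=2^B$, and apply Lemma~\ref{lem:tent} to each $\tau_i$. Let a node holding $y$
output the label $b$ with probability $\lambda_bg_b(y)$. By (a), this is a
probability distribution and the label determines the message. So it suffices to
compare the distribution $\mu$ of the tuple of labels on the inputs $f(\alpha_i)$
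with its distribution $\mu_0$ on the inputs $y_i$. Under $\mu_0$ the labels are
independent, and $b$ has probability $\lambda_b$. For a tuple
$\mathbf b=(b_1,\dots,b_n)$, write $g_i=g_{b_i}$ and $\omega_i=\omega_{b_i}$.

\emph{Good tuples.} Let $\omega_*=3000s(n/k)^2$. This is $O(\log^2n)$, so
$\omega_*\le p/4$ for large $n$. Call $\mathbf b$ \emph{good} if
$\prod_i\omega_i\le(25s)^n$ and fewer than $k/2$ indices have $\omega_i>\omega_*$. By
(b) and Markov's inequality, the first condition fails with $\mu_0$-probability at
most $2^{-n}$. For the same reason, each event $\omega_i>\omega_*$ has probability at
most $\frac52\sqrt{s/\omega_*}\le k/(8en)$. With $j=\lceil k/2\rceil$, the second
condition therefore fails with probability at most
$\binom nj(k/(8en))^j\le4^{-j}\le2^{-k}$.

\emph{The likelihood ratio.} The vector $(f(\alpha_i))_i$ is uniform on a coset of
the GRS code $\cC_0=\{(\alpha_ih(\alpha_i))_i:\deg h<k-1\}$. By \eqref{eq:poisson}
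and $\hat g_i(0)=1$,
\[
\left|\frac{\mu(\mathbf b)}{\mu_0(\mathbf b)}-1\right|
=\Big|\E_f\prod_ig_i(f(\alpha_i))-1\Big|
\le\sum_{0\ne u\in\cC_0^\perp}\ \prod_i|\hat g_i(u_i)| .
\]
Let $\mathbf b$ be good. Every nonzero $u\in\cC_0^\perp$ has at least $k$ nonzero
coordinates, and at least $k/2$ of them have $\omega_i\le\omega_*$. So (d) gives
\[
\prod_i|\hat g_i(u_i)|^{1/3}\le\exp\big(-k/(96\omega_*^2)\big).
\]
To sum the remaining factor, take $d=\lfloor n^{1/(1+\eps)}\rfloor$. The hypothesis
on $k$ gives $(d+1)^k\ge(128s)^n$, and so $(d+1)^{k-1}\ge(125s)^n$ for large $n$. By
(c), we have $\prod_i\sum_u|\hat g_i(u)|^{2/3}\le(125s)^n$. Theorem~\ref{thm:vol},
applied to $\cC_0^\perp$ with $r=k-1$, now yields
\[
\sum_{u\in\cC_0^\perp}\ \prod_i|\hat g_i(u_i)|^{2/3}\le2L_d .
\]

\emph{Conclusion.} The total variation distance equals
$\sum_{\mathbf b}\max(0,\mu_0(\mathbf b)-\mu(\mathbf b))$, so it is at most
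\[
2^{-n}+2^{-k}+2L_d\exp\big(-k/(96\omega_*^2)\big).
\]
Here $k/\omega_*^2=\Omega(n/\log^5n)$. Since $1/(1+\eps)\le1-\eps/2$, we also have
$\log L_d=O(n^{1-\eps/6})$. The theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:conv} is nearly tight. Let $B\ge2$ and
$\tau_i(y)=\Top_B(\gamma_iy)$, with independent uniform $\gamma_i\ne0$. The expected
number of nonzero $D$ of degree less than $k$ with $|\gamma_iD(\alpha_i)|<p/2^B$ for
all $i$ is at most $p^k\big(2^{1-B}\frac p{p-1}\big)^{n-k}$. For large $p$ this is
less than $1$ when $k\log p\le(B-1-\eps)n$. Some choice of the $\gamma_i$ then
decodes every codeword. So for $p=n^{1+o(1)}$, the largest dimension that admits
repair by $2^B$-progression functions lies between
\[
(B-1-o(1))\frac n{\log n}\qquad\text{and}\qquad(B+7+o(1))\frac n{\log n}.
\]
\end{remark}

\section{Summary and Open Problems}\label{sec:open}

We have shown that explicit constant-bit schemes over prime fields are not confined
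to the range of the Weil bound. They reach dimension $\Theta(p/\log p)$, and come
within six bits per node of the information-theoretic limit. For repair via
arithmetic progressions, the same order of dimension is also the most that is
possible. Our results leave the following parts of the questions of~\cite{CSTW} open.

\begin{enumerate}
\item Our explicit schemes may fail on a negligible fraction of the codewords,
whereas those of~\cite{CSTW} never fail. Is there an explicit constant-bit scheme of
dimension $\Omega(p/\log p)$ that decodes every codeword? Can one bit per node
suffice?
\item Our messages are easy to compute, but our decoders use exhaustive search. Is
there a polynomial-time decoder for dimension $p^{1/2+\Omega(1)}$?
\item Theorem~\ref{thm:conv} covers only progression functions. Does the bound
$k=O(Bn/\log n)$ hold for arbitrary $B$-bit repair schemes?
\end{enumerate}

\appendix
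\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ode}}\label{app:ode}

We build a sequence of nonzero polynomials $P_0=P,P_1,\dots$ that does not depend on
$f$. As long as $P_t$ involves some $Y_j$, we take one of two steps.
\begin{itemize}
\item If some $\partial P_t/\partial Y_j$ is nonzero, take the largest such $j$ and
let $P_{t+1}=\partial P_t/\partial Y_j$.
\item Otherwise every exponent of every $Y_j$ in $P_t$ is divisible by $p$. Then
$P_t=\sum_{a=0}^{p-1}X^aA_a^p$ with $A_a\in\Fp[X,Y_0,\dots,Y_d]$. Let $P_{t+1}$ be a
nonzero $A_a$.
\end{itemize}
Each step lowers the total degree in the $Y_j$ and does not raise the weighted
degree. So after fewer than $q$ steps we reach a nonzero polynomial in $X$ alone.

Let $\deg f<K$ and $P[f]=0$. There is a $t$ with $P_t[f]=0$ and $P_{t+1}[f]\ne0$.
Step $t$ cannot be of the second kind. Indeed, the summands of $\sum_aX^aA_a[f]^p$
have exponents in different classes modulo $p$, so the sum vanishes only if every
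$A_a[f]$ does. Hence $P_{t+1}=\partial P_t/\partial Y_j$, and
$\partial P_t/\partial Y_i=0$ for $i>j$. Since $\deg P_{t+1}[f]<q$, there is
$\xi\in\mathbb F_q$ with $P_{t+1}[f](\xi)\ne0$. Assign to $f$ the triple
\[
\big(t,\ \xi,\ f\bmod(X-\xi)^{2d+1}\big).
\]
There are at most $q^{2d+3}$ triples, so it remains to show that the triple
determines $f$.

Suppose that a solution $g\ne f$ has the same triple. Let $\nu$ be the order of
vanishing of $h=g-f$ at $\xi$, so that $2d+1\le\nu<p$. For $i\le d$ we have
$\binom\nu i\ne0$ in $\Fp$, so $h^{[i]}$ has order exactly $\nu-i$. Now expand
\[
0=P_t[g]-P_t[f]=\sum_{i\le j}\frac{\partial P_t}{\partial Y_i}[f]\cdot h^{[i]}
+(\text{terms of degree at least two in } h^{[0]},\dots,h^{[d]}).
\]
The term with $i=j$ has order exactly $\nu-j$ at $\xi$. The terms with $i<j$ have
larger order, and the remaining terms have order at least $2(\nu-d)>\nu$. So the
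right side is nonzero, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:tent}}\label{app:tent}

For a real interval $I$, let $\Lambda_I$ be the symmetric tent of height $1$
supported on $I$. On $(0,1)$ we have
\[
1=\Lambda_{[0,1]}+\frac12\sum_{j\ge1}\big(\Lambda_{[0,2^{-j}]}+\Lambda_{[1-2^{-j},1]}\big).
\]
Indeed, for $x\in[2^{-i-1},2^{-i}]$ with $i\ge1$, the right side is
$2x+\sum_{j=1}^{i-1}2^jx+(1-2^ix)=1$, and the rest follows by symmetry. So the
uniform density on an interval of length $t$ is a mixture of tent densities. In this
mixture the tents of half-width $v=2^{-j-1}t$ have total weight $2^{-j-1}$, for each
$j\ge0$.

Consider a part $\{a+\gamma m:0\le m<t\}$ of the partition defined by $\tau$, and
give it weight $t/p$. Apply the decomposition to the interval $(-\frac12,t-\frac12)$.
A label $b$ consists of a part together with one of its tent densities $\phi$, and
$\lambda_b$ is the product of their two weights. If $\phi$ has half-width $v$, put
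\[
\omega_b=p/v,\qquad G(m)=\int_{m-1/2}^{m+1/2}\phi(x)\,dx\quad(m\in\mathbb Z).
\]
Define $g_b(a+\gamma m)=p\,G(m)$ for $0\le m<t$, and $g_b=0$ outside the part. Then
$\omega_b\ge2$, the function $g_b$ has mean $1$, and (a) holds.

For (b), the Cauchy--Schwarz inequality gives
\[
\sum_b\lambda_b\,\omega_b^{1/2}
=\sum_{\text{parts}}\sqrt{t/p}\ \sum_{j\ge0}2^{-(j+1)/2}\le(1+\sqrt2)\sqrt s .
\]

For (c), the second derivative of $\phi$ is a measure of total variation $4/v^2$.
Hence $\sum_m|G(m+1)-2G(m)+G(m-1)|\le4/v^2$. For $z=|\gamma u|\ne0$, summing by parts
twice gives $4\sin^2(\pi z/p)\,|\hat g_b(u)|\le4/v^2$. Since
$\sin(\pi z/p)\ge2z/p$, we obtain $|\hat g_b(u)|\le\min\{1,(\omega_b/2z)^2\}$.
Therefore
\[
\sum_u|\hat g_b(u)|^{2/3}\le1+2\int_0^\infty\min\{1,(\omega_b/2z)^{4/3}\}\,dz
=1+4\omega_b\le5\omega_b .
\]

For (d), we have $v\ge4$, and the probability distribution $g_b/p$ gives each point
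mass at most $1/v$. For $u\ne0$ we can write
$|\hat g_b(u)|=\frac1p\sum_yg_b(y)\cos\vartheta_y$, where the
$\vartheta_y\in(-\pi,\pi]$ are $p$ equally spaced angles. At most $v/4+1\le v/2$ of
them satisfy $|\vartheta_y|<\pi/(4\omega_b)$, and these carry mass at most $1/2$. For
the others, $1-\cos\vartheta_y\ge2\vartheta_y^2/\pi^2\ge1/(8\omega_b^2)$. Hence
$|\hat g_b(u)|\le1-1/(16\omega_b^2)$. \qed

\end{document}
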